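\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bta}{\boldsymbol{\tau}}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\re}{Re}

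\begin{document}

\title[The tensor product of two exceptional representations]
{On the Plancherel formula for the tensor product of two exceptional representations of $GL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ and $\theta'$ be exceptional representations of the metaplectic double cover of $\GL_r(F)$, where $F$ is a $p$-adic field. We decompose the unitary representation $\theta\otimes\theta'$ into irreducibles. It is multiplicity free, its spectrum consists of tempered representations of orthogonal type, and its Plancherel density is given by an exterior square $\gamma$-factor. The proof uses the local functional equation of the Bump-Ginzburg integrals, whose dependence on the representation we determine by global methods.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We begin with the results. Any notation not explained here will be found in Sections \ref{secprelim} to \ref{secbg}.

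Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p=2$ allowed. Let $r\ge 2$, let $G=\GL_r(F)$, and let $\wt G$ be its metaplectic double cover. Let $\theta$ and $\theta'$ be two of the exceptional (or theta) representations of $\wt G$ constructed by Kazhdan and Patterson \cite{KP}. After twisting by characters we may assume that they are normalised as in Section \ref{subexc}. They are then unitary, and their Hilbert tensor product $\theta\,\widehat\otimes\,\theta'$ is a unitary representation of the linear group $G$.

If $r$ is odd, let $\Omega$ consist of the central character of $\theta\otimes\theta'$. If $r$ is even, let $\Omega$ consist of all characters $\omega$ of $F^\times$ with $\omega^2=1$. Let $\cO$ be the set of irreducible tempered representations $\pi$ of $G$ with central character in $\Omega$ whose Langlands parameter takes values in ${\rm O}_r(\C)$. It carries the measure
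\begin{equation}\label{nudef}
d\nu(\pi)=\frac{|\gamma^*(0,\pi,\wedge^2,\psi)|}{|S_\pi|}\,d\pi,
\end{equation}
where $S_\pi$ is the component group of the centraliser of the parameter in ${\rm O}_r(\C)$. Our purpose is to prove the following theorem.

\begin{theorem}\label{mainthm}
There is an isomorphism of unitary representations of $G$
\[
\theta\,\widehat\otimes\,\theta'\;\cong\;\int_{\cO}^{\oplus}\pi\,d\nu(\pi).
\]
In particular, $\theta\,\widehat\otimes\,\theta'$ is multiplicity free. Its irreducible closed subrepresentations are the products $\sigma_1\times\cdots\times\sigma_m$, with central character in $\Omega$, of pairwise distinct square-integrable representations of orthogonal type.
\end{theorem}

Thus the spectrum consists of the functorial lifts of the tempered representations of the quasi-split groups ${\rm SO}_r$ when $r$ is even, and, up to a quadratic twist, of ${\rm Sp}_{r-1}$ when $r$ is odd.

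Theorem \ref{mainthm} sees only the class of $\nu$. The measure itself appears when the isomorphism is written down. The local integral $J(W,y)$ of Bump and Ginzburg \cite{BG} pairs a function $W$ in the Whittaker model $\cW(\pi)$ with a vector $y\in\theta\otimes I(s)$, where $I(s)$ is an induced representation. The representation $I(1/2)$ has $\theta'$ as a quotient.

\begin{theorem}\label{planchthm}
For every $\pi\in\cO$, the form $J$ on $\cW(\pi)\times(\theta\otimes I(1/2))$ descends to a non-zero $G$-invariant bilinear form $\beta_\pi$ on $\cW(\pi)\times(\theta\otimes\theta')$. There is a constant $\kappa>0$ such that for all $x,x'\in\theta\otimes\theta'$,
\begin{equation}\label{plancheqn}
\langle x,x'\rangle=\kappa\int_{\cO}\sum_W\beta_\pi(W,x)\overline{\beta_\pi(W,x')}\,d\nu(\pi),
\end{equation}
where $W$ runs over an orthonormal basis of $\cW(\pi)$.
\end{theorem}

The constant $\kappa$ can be absorbed into the inner product of $\theta'$, which we do not normalise.

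The problem of describing $\theta\otimes\theta'$ arose from \cite{BG}, where the corresponding global period is tied to the pole of the symmetric square $L$-function. Savin \cite{Sav} studied the case $r=3$ and conjectured a description of the spherical quotients for all $r$. Kable \cite{Kab01} studied multiplicities, and Savin's conjecture was proved by Kable \cite{Kab02} and Kaplan \cite{Kap16}. The square-integrable quotients were characterised by Yamana \cite{Yam} and Kaplan \cite{Kap17}, and the generic quotients in \cite{Kap17}. All of these results concern smooth quotients. When $r=2$ the unitary decomposition can be extracted from the Weil representations of binary quadratic spaces, but as far as we know it had not been determined for any $r\ge3$.

The closest results of this kind are for homogeneous spaces. They are the Plancherel formul{\ae} of Beuzart-Plessis \cite{BP21b} for $\GL_n(F)\backslash\GL_n(E)$ and of Duhamel \cite{Duh} for $\GL_n\times\GL_n\backslash\GL_{2n}$. We follow the strategy of \cite{BP21b}, which is to insert a local functional equation into the Whittaker-Plancherel formula and pass to the edge of the critical strip. The limit that we need at the edge was computed by Beuzart-Plessis \cite{BP25} in his work on formal degrees.

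For this strategy one has to know how the factor in the functional equation varies over the whole tempered dual. The existence of a functional equation for the Bump-Ginzburg integrals is known, as is the $L$-factor of a square-integrable representation (see \cite{BG,Yam}, and \cite{Jo} for $r=2$), but this is not enough. We show in Theorem \ref{fethm} that the factor is $\gamma(1/2+s,\pi,\Sym^2,\psi)$ multiplied by a function which depends on $\pi$ only through its central character.

\subsection{Plan of the paper and the ideas in the proof}
Section \ref{secprelim} fixes notation and recalls what we need about Whittaker functions and exceptional representations. Section \ref{secgamma} records known facts about symmetric square $\gamma$-factors, including the limit formula of \cite{BP25}. The local and global Bump-Ginzburg integrals are described in Section \ref{secbg}.

In Section \ref{secanal} we estimate the local integrals in families. We then show that, for $\re s=0$, multiplication of semi-Whittaker functions embeds $\theta\otimes I(s)$ isometrically in the space of square-integrable Whittaker functions. This takes the place of the unfolding arguments available on a homogeneous space.

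Section \ref{secglobal} contains the global argument. We approximate a local representation by components of cuspidal representations which are supercuspidal or unramified at the other finite places, compare two global functional equations, and finish by analytic continuation. This is the technique used for the exterior square by Raghunathan \cite{Rag}, who builds on \cite{BP21a}. In \cite{Rag} the local factors are first identified at the archimedean and the supercuspidal places. We do not identify them at either. Instead, Proposition \ref{globprop} allows two local representations to be approximated with the \emph{same} auxiliary supercuspidal components and the same archimedean limit, so that the unknown factors cancel. Cancelling bad places between two global objects is an old device (see, for instance, \cite{Hen}).

In Section \ref{secproof} we pass to the limit and prove the two theorems above. No multiplicity one theorem for trilinear forms is used.

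\section{Preliminaries}\label{secprelim}

\subsection{Notation}
Let $q$ be the cardinality of the residue field of $F$, and let $\psi$ be a non-trivial character of $F$. In $G_r=\GL_r(F)$ we have the upper triangular Borel subgroup $B_r=T_rN_r$ with modulus character $\delta_r$, the centre $Z_r$, the standard maximal compact subgroup $K_r$, and the mirabolic subgroup $P_r=G_{r-1}U_r$. Here $G_{r-1}$ is the upper left block and $U_r$ is the unipotent group in the last column. The index $r$ is usually dropped. We put $Z^0=Z$ if $r$ is odd, and $Z^0=\{z^2\mid z\in Z\}$ if $r$ is even.

For $n\in N$ we set $\psi(n)=\psi(\sum_i n_{i,i+1})$. For $t\in T$ we set $\|t\|=\max_{i,j}|t_i/t_j|$. We let $T^+$ be the set of $t$ with $|\alpha(t)|\le1$ for all simple roots $\alpha$. Quadratic characters are allowed to be trivial. Parabolic induction is normalised, and inner products are linear in the first variable.

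The letter $k$ denotes a totally complex number field with ad\`ele ring $\A$. We treat its infinite places together as a single place $\infty$, and we use the notation above over $k_\infty$ as well. There the representations are smooth Fr\'echet representations of moderate growth, and $\alpha$ runs over the simple roots of all the factors of $\GL_r(k_\infty)$.

\subsection{Families of Whittaker functions}\label{subwhit}
For a generic representation $\pi$, let $\cW(\pi)$ be its Whittaker model with respect to $\psi^{-1}$. If $\pi$ is tempered, $\cW(\pi)$ has the invariant inner product $\int_{N_{r-1}\backslash G_{r-1}}W\overline{W'}$. The symbol $\sum_W$ denotes a sum over an orthonormal basis adapted to the $K$-types. All such sums below are finite.

Let $w$ be the antidiagonal matrix with entries $1,-1,1,\dots$, and put $\wt W(g)=W(w\,{}^tg^{-1})$. The map $W\mapsto\wt W$ takes $\cW(\pi)$ onto $\cW(\pi^\vee)$, and its square is $\pm1$. If $\pi$ is tempered and self-dual, it is therefore unitary, by Schur's lemma.

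Let $\sigma$ be a square-integrable representation of a standard Levi subgroup, and let $\Lambda$ be the group of unramified characters of this Levi subgroup which are trivial on $Z$. For $\lambda\in\Lambda$ put $\pi_\lambda=\Ind(\sigma\otimes\lambda)$. A \emph{standard family} $W_\lambda$ is obtained by applying Jacquet's integral to a section of $\pi_\lambda$ whose restriction to $K$ is independent of $\lambda$. Jacquet's functional is holomorphic and nowhere zero on $\Lambda$. Over $F$, $W_\lambda(g)$ is a regular function of $\lambda$ \cite{CS}, and the unitary characters are Zariski dense in $\Lambda$. We use the following bound from \cite[\S\S2.6--2.7]{BP21a}, valid over $F$ and over $k_\infty$.

\begin{proposition}\label{whitbound}
Let $\lambda_0\in\Lambda$ be unitary and let $\epsilon>0$. Uniformly for $\lambda$ in some neighbourhood of $\lambda_0$ and $g$ in a compact set, we have $|W_\lambda(tg)|\ll\delta(t)^{1/2}\|t\|^{\epsilon}$ for $t\in T$.
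\end{proposition}

The same bound then holds for $\wt W_\lambda$.

For a quadratic character $\omega$ of $F^\times$, let $\Temp_\omega$ be the set of irreducible tempered representations of $G$ with central character $\omega$. It is the union of the compact families $\{\pi_\lambda\mid\lambda\text{ unitary}\}$. A function on it is called smooth if it is smooth in $\lambda$ on each family. Let $\mu_\omega$ be the Plancherel measure on $\Temp_\omega$. We recall the Whittaker-Plancherel formula (see \cite[\S6.3]{SV}, \cite[Lemma 4.4]{LM} and \cite[\S2.14]{BP21b}).

\begin{proposition}\label{whitplanch}
Let $\Psi$ and $\Psi'$ be Harish-Chandra Schwartz functions on $ZN\backslash G$ which transform on the left by $\omega\otimes\psi$. Up to a positive constant depending only on the Haar measures,
\[
\int_{ZN\backslash G}\Psi\overline{\Psi'}=\int_{\Temp_\omega}\sum_W\Big(\int_{ZN\backslash G}W\Psi\Big)\overline{\Big(\int_{ZN\backslash G}W\Psi'\Big)}\,d\mu_\omega(\pi).
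\]
\end{proposition}

\subsection{Exceptional representations}\label{subexc}
We define $\wt G_r$ by the cocycle of \cite{BLS}, with section $\bs$, and we denote inverse images by a tilde. The cocycle is $\prod_{i<j}(t_i,t'_j)$ on $T$, where $(\,,)$ is the Hilbert symbol, and it restricts on $G_{r-1}$ to the cocycle of $\wt G_{r-1}$. Unipotent subgroups split uniquely. The commutator of a scalar $z$ with $g$ is $(z,\det g)^{r-1}$. Hence $\wt Z$ is abelian and $\wt Z^0$ is the centre of $\wt G$. Over $k_\infty$ the cover is trivial.

Let $\vartheta$ be an irreducible genuine representation of $\wt T$ on which all the $\bs(t^2)$ act trivially. By \cite[Theorem I.2.9]{KP}, $\Ind_{\wt B}^{\wt G}(\vartheta\delta^{-1/4})$ has a unique irreducible subrepresentation $\theta$. It is the image of the absolutely convergent intertwining operator from the representation induced from the opposite Borel subgroup, and its unnormalised Jacquet module is $\theta_N=\vartheta\delta^{1/4}$. We reserve the word \emph{exceptional} for these representations. Every exceptional representation of $\wt G$ in the sense of \cite{KP} is a twist of one of them by a character of the determinant.

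Exceptional representations are local components of square-integrable automorphic representations \cite[Theorem II.2.1]{KP}, so they are unitary. If $r$ is even there is only one. If $r$ is odd they are determined by their central characters, and quadratic twists permute them simply transitively.

The next result is due to Kable \cite[\S5]{Kab01}. The case $p=2$ was completed in \cite{FKS}, \cite{Kap17} and \cite[\S2]{Yam}. Jacquet modules are not normalised.

\begin{theorem}\label{derivthm}
Let $\theta$ be an exceptional representation of $\wt G_r$, $r\ge2$, over $F$.
\begin{enumerate}
\item As a representation of $\wt G_{r-1}$, $\theta_{U_r}$ is the direct sum of the $\tau\otimes|\det|^{1/4}$, where $\tau$ runs over the exceptional representations of $\wt G_{r-1}$.
\item The group $U_{r-1}$ acts trivially on $\theta_{U_r,\psi}$. As a representation of $\wt G_{r-2}$, this space is $\theta^\flat\otimes|\det|^{1/2}$, where $\theta^\flat$ is exceptional (one-dimensional if $r=2$).
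\end{enumerate}
\end{theorem}

Define a character of $N_r$ by $\psi_r(n)=\psi(n_{r-1,r}+n_{r-3,r-2}+\cdots)$. If $\psi_{r-1}$ is viewed as a character of $N_r$ trivial on $U_r$, then $\psi=\psi_r\psi_{r-1}$ on $N_r$. By Theorem \ref{derivthm} and induction, $\theta$ has a non-zero $(N_r,\psi_r)$-equivariant functional $\ell_\theta$, unique up to a scalar. We may take $\ell_\theta=\ell_{\theta^\flat}\circ j$, where $j:\theta\to\theta_{U_r,\psi}$ is the projection. The \emph{semi-Whittaker function} of $a\in\theta$ is $Q_a(g)=\ell_\theta(\theta(g)a)$. Over $k_\infty$ we let $\ell_\theta$ be any non-zero continuous functional with this equivariance; we will not need uniqueness there.

\subsection{The involution}\label{subinv}
The automorphism $g\mapsto{}^tg^{-1}$ lifts to an involution $\iota$ of $\wt G$ (compare \cite{Kab99}). Indeed, $\wt G$ is the pull-back of the double cover of $\SL_{r+1}(F)$ under $g\mapsto{\rm diag}(g,\det g^{-1})$, twisted by the cocycle $(\det g,\det g')$. The automorphism lifts uniquely to the cover of the perfect group $\SL_{r+1}(F)$, and it preserves the twisting cocycle. The same construction over $\A$ gives an involution which preserves the splitting of $\GL_r(k)$.

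From the formula for the cocycle on $T$, the set of elements $\bs(t^2)$ is stable under $\iota$ and under the Weyl group. So $\iota$ permutes the exceptional representations of $\wt G_r$, and also those of $\wt G_{r-1}$. We are free to multiply $\iota$ by a quadratic character of the determinant. Exactly one of $r$ and $r-1$ is odd, so there is exactly one choice of $\iota$ which fixes the classes of all exceptional representations of both groups. We make this choice. For each such representation $\theta$ we fix a unitary operator $A_\theta$ with $A_\theta\theta(g)=\theta(\iota g)A_\theta$. Its square is a scalar.

\section{The symmetric square $\gamma$-factors}\label{secgamma}

\subsection{The local theory}
We write $\gamma(s,\pi)$ for the Artin factor $\gamma(s,\pi,\Sym^2,\psi)$ defined through the local Langlands correspondence. Over $F$ it depends only on the cuspidal support of $\pi$. If $\pi$ is tempered it has no zeros or poles in $0<\re s<1$. For $\pi\in\Temp_\omega$ we have
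\begin{equation}\label{gammainv}
\gamma(s,\pi)\gamma(1-s,\pi^\vee)=\omega(-1)^{r+1}.
\end{equation}

Let $\cO_\omega\subset\Temp_\omega$ be the set of representations with orthogonal parameter, so that $\cO=\bigsqcup_{\omega\in\Omega}\cO_\omega$. Its elements are the representations
\[
\sigma_1\times\cdots\times\sigma_m\times\pi_0\times\sigma_m^\vee\times\cdots\times\sigma_1^\vee,
\]
where the $\sigma_i$ are square-integrable and $\pi_0$ is a product of pairwise distinct square-integrable representations of orthogonal type. Twisting the $\sigma_i$ by unitary unramified characters gives a family parametrised by a compact torus. On each family the measure $d\pi$ in \eqref{nudef} is the image of a Haar measure, normalised as in \cite{BP25}. The number $\gamma^*(0,\pi,\wedge^2,\psi)$ is the value at $0$ of $\zeta_F(s)^n\gamma(s,\pi,\wedge^2,\psi)$, where $n$ is the order of vanishing of the $\gamma$-factor. Thus $\nu$ restricts to a Radon measure with support $\cO_\omega$, and its atoms are the points with $m=0$.

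We will use the spectral limit of Beuzart-Plessis \cite[Appendix A]{BP25} in the following form, in which we do not keep track of signs.

\begin{theorem}\label{limitthm}
There is a constant $C_0>0$, independent of the quadratic character $\omega$, and a measurable function $\varepsilon$ on $\cO_\omega$ with $|\varepsilon|=1$, such that for every smooth compactly supported function $\Phi$ on $\Temp_\omega$,
\[
\lim_{t\to0^+}t\int_{\Temp_\omega}\frac{\Phi(\pi)}{\gamma(t,\pi)}\,d\mu_\omega(\pi)=C_0\int_{\cO_\omega}\Phi(\pi)\varepsilon(\pi)\,d\nu(\pi).
\]
\end{theorem}

\subsection{The global theory}
The factor $\gamma(s,\pi)$ is also the Langlands-Shahidi factor \cite{Sha85,CST}. Hence \cite[Theorem 3.5]{Sha90} gives the following.

\begin{theorem}\label{shahidithm}
Let $\Pi$ be a cuspidal representation of $\GL_r(\A)$, and let $S$ be a finite set of places, containing $\infty$, outside which $\Pi$ and the additive character are unramified. Then $L^S(s,\Pi,\Sym^2)$ is meromorphic on $\C$ and
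\[
L^S(s,\Pi,\Sym^2)=\prod_{v\in S}\gamma(s,\Pi_v)\cdot L^S(1-s,\Pi^\vee,\Sym^2).
\]
\end{theorem}

\section{The Bump-Ginzburg integrals}\label{secbg}

The constructions of this section are those of \cite{BG}; for even $r$ see also \cite{Tak} and \cite{Yam}. We include short arguments where they help to fix the normalisations.

\subsection{The local integrals}
Fix exceptional representations $\theta,\theta'$ of $\wt G_r$ and $\tau$ of $\wt G_{r-1}$. Let $\omega_\theta$ and $\omega_{\theta'}$ be the central characters of the first two. The set $\Omega$ consists of the characters of $Z$ which restrict to $\omega_\theta\omega_{\theta'}$ on $Z^0$.

Let $I(s)$ be the space of smooth functions $f:\wt G\to\tau$ such that
\[
f(znhg)=\omega_{\theta'}(z)|\det h|^{(1+s)/2}\tau(h)f(g)\qquad(z\in\wt Z^0,\ n\in U,\ h\in\wt G_{r-1}).
\]
Integrating $\langle f(g),f'(g)\rangle$ over $Z^0P\backslash G$ gives an invariant sesquilinear pairing of $I(s)$ with $I(-\bar s)$. Let $H$ be the function on $ZU\backslash G/K$ which equals $|\det|$ on $G_{r-1}$. For $f\in I(0)$ put $f_s=H^{s/2}f\in I(s)$. The space
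\[
Y(s)=\theta\otimes I(s)
\]
is a representation of $G$, and each $y\in Y(0)$ gives a section $y_s\in Y(s)$.

For $\re s\gg0$ define $M(s):I(s)\to I(-s)$ by
\[
M(s)f(g)=\int_U A_\tau f(\iota(ng))\,dn.
\]
It carries right translation by $g$ to right translation by $\iota g$.

\begin{lemma}\label{intlemma}
The operator $M(s)$ continues meromorphically, and $M(-s)M(s)$ is a non-zero meromorphic scalar. Over $F$, moreover, $M(s)$ is rational in $q^{-s/2}$, and $\theta'$ is the unique irreducible subrepresentation of $I(-1/2)$. If ${\rm pr}:I(1/2)\to\theta'$ is the adjoint of the inclusion, then $M(s)$ is holomorphic at $1/2$ and $M(1/2)$ is a non-zero multiple of $A_{\theta'}\circ{\rm pr}$.
\end{lemma}

\begin{proof}
Let $L=ZG_{r-1}$. The representation $I(s)$ is parabolically induced from the representation $\Sigma_s$ of $\wt L$ obtained by inducing $\omega_{\theta'}\otimes\tau|\det|^{s/2}$ from $\wt Z^0\wt G_{r-1}$. This is irreducible, because for even $r$ the group $Z/Z^0$ conjugates $\tau$ into its distinct quadratic twists. Up to transport by $\iota$, $M(s)$ is the standard intertwining operator between opposite parabolic subgroups. The continuation, the rationality and the assertion about $M(-s)M(s)$ are the usual properties of such operators.

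By Theorem \ref{derivthm}(1), $\Sigma_{-1/2}$ is a quotient of the normalised Jacquet module of $\theta'$ along $U$. So $\theta'\subset I(-1/2)$, and the normalised Jacquet module of $\Sigma_{-1/2}$ is the irreducible representation $\vartheta'\delta^{-1/4}$ which defines $\theta'$. It follows that $\Sigma_{-1/2}$ is the Langlands subrepresentation of the corresponding principal series of $\wt L$, and that $I(-1/2)\subset\Ind_{\wt B}^{\wt G}(\vartheta'\delta^{-1/4})$. This proves the uniqueness of the subrepresentation.

Now factor the long intertwining operator of $\wt G$ through that of $\wt L$. This shows that $M(s)$ converges at $1/2$ and has image $\theta'$ there. The space $\Hom_{\wt G}(I(1/2),\theta')$ is one-dimensional by duality, which gives the last assertion.
\end{proof}

For $y=a\otimes f\in Y(s)$ put $\Psi_y(g)=Q_a(g)\ell_\tau(f(g))$, and extend linearly. This is a function on $G$ which transforms by $\psi$ under $N$. If $\pi$ is generic with central character in $\Omega$ and $W\in\cW(\pi)$, the Bump-Ginzburg integral is
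\[
J(W,y)=\int_{Z^0N\backslash G}W(g)\Psi_y(g)\,dg.
\]
It converges for $\re s\gg0$. For $y\in Y(0)$ we set
\[
J(s,W,y)=J(W,y_s)\quad\text{and}\quad\wt J(s,W,y)=J\big(\wt W,(A_\theta\otimes M(s))y_s\big).
\]

Suppose that $q$ is odd and that all the data are unramified. Then $I(0)$ has a one-dimensional space of spherical vectors. For the normalised spherical vectors $W^0$ and $y^0=a^0\otimes f^0$, the computation of \cite[Theorem 4.1]{BG} gives
\begin{equation}\label{unram}
J(s,W^0,y^0)=\frac{L(1/2+s,\pi,\Sym^2)}{\zeta_F(r(1/2+s))}.
\end{equation}
(For dominant $t\in T_{r-1}$, the value $\Psi_{y^0_s}(t)$ is $\delta(t)^{1/2}|\det t|^{1/4+s/2}$ if all the entries of $t$ have even valuation, and is $0$ otherwise. The formula is then Littlewood's identity for the sum of the Schur functions of even partitions.)

\subsection{The global integrals}\label{subglobal}
Fix a non-trivial character $\otimes_v\psi_v$ of $k\backslash\A$. By \cite[Theorem II.2.1]{KP} there are irreducible square-integrable automorphic representations $\bth,\bth'$ of the double cover of $\GL_r(\A)$, and $\bta$ of that of $\GL_{r-1}(\A)$, all of whose components are exceptional. By a quadratic twist we can prescribe their components at one finite place.

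Multiply the global involution $\iota$ by a quadratic Hecke character so that it fixes the central character of whichever of $\bth$ and $\bta$ has odd rank. Its components are then the involutions chosen in Section \ref{subinv}. Let $\bom$ be a quadratic Hecke character which restricts to $\omega_{\bth}\omega_{\bth'}$ on $Z^0(\A)$. For even $r$ this is no condition on $\bom$.

Let $\Pi$ be a cuspidal representation with central character $\bom$. Let $\varphi\in\Pi$, $\Theta\in\bth$ and $f\in\otimes'_vI_v(0)$ be $K$-finite, and view the values of $f$ as automorphic forms in $\bta$. Put
\begin{align*}
E(g,f_s)&=\sum_{\gamma\in Z^0(k)P(k)\backslash G(k)}f_s(\gamma g)(1),\\
\mathcal J(s)&=\int_{Z^0(\A)G(k)\backslash G(\A)}\varphi(g)\Theta(g)E(g,f_s)\,dg.
\end{align*}
For even $r$ the sum over $Z^0(k)\backslash Z(k)$ is locally finite, and it produces an automorphic form on the Levi subgroup which is square-integrable modulo the centre. In both cases, then, $E$ is an Eisenstein series induced from the discrete spectrum. It has a meromorphic continuation and a functional equation \cite{MW}, and $\mathcal J(s)$ is meromorphic.

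\begin{proposition}\label{globalprop}
For factorisable data, $\mathcal J(s)=\prod_vJ(s,W_v,y_v)$ when $\re s\gg0$, and $\mathcal J(s)=\prod_v\wt J(s,W_v,y_v)$ when $\re s\ll0$. At $\infty$ the two integrals are formed with certain non-zero semi-Whittaker functionals which do not depend on $\Pi$ or $\bom$.
\end{proposition}

\begin{proof}
Unfold $E$ and insert the Whittaker expansion of $\varphi$, as in \cite{BG}. This leaves an integral over $Z^0(\A)N(\A)\backslash G(\A)$ of the Whittaker function of $\varphi$ against
\[
\int_{N(k)\backslash N(\A)}\Theta(ng)f_s(ng)(1)\psi(n)^{-1}\,dn.
\]
We integrate over $U_r,U_{r-1},\dots$ in turn. The first integration involves only $\Theta$. By Theorem \ref{derivthm}(2) its result is invariant under $U_{r-1}(k_v)$ for finite $v$, and hence under $U_{r-1}(\A)$ by strong approximation. So the second integration involves only $f_s$, and for the same reason the third involves only $\Theta$, and so on. We obtain the product of the global semi-Whittaker coefficients of $\Theta$ and $f_s$. These are non-zero functionals \cite[\S2]{BG}. By uniqueness at the finite places, each is the product of the local functionals there and a functional at $\infty$. This proves the first formula.

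For the second, replace $g$ by $\iota g$ in $\mathcal J(s)$. The Whittaker function of $\varphi\circ\iota$ is $\prod_v\wt W_v$. Composition with $\iota$ gives new automorphic realisations of $\bth$ and $\bta$, by means of the operators $A_{\theta_v}$ and $A_{\tau_v}$. The function $E(\iota g,f_s)$ is an Eisenstein series for the opposite parabolic subgroup. By the functional equation it is the Eisenstein series of $M(s)f_s$, formed in the new realisation. We now apply the first formula.
\end{proof}

\section{Analyticity of the local integrals and a Parseval formula}\label{secanal}

\subsection{Convergence and non-vanishing}
In this subsection we work over $F$ or $k_\infty$.

\begin{lemma}\label{estlemma}
Let $a\in\theta$, $b\in\tau$ and $\epsilon,m>0$. For $t\in\wt T_{r-1}\subset\wt T_r$ we have
\[
|Q_a(t)Q_b(t)|\ll\delta_r(t)^{1/4}\delta_{r-1}(t)^{1/4}\|t\|^\epsilon\prod_\alpha(1+|\alpha(t)|)^{-m},
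\]
where $\alpha$ runs over the simple roots of $G_r$. Over $k_\infty$ the implied constant is a product of continuous seminorms of $a$ and $b$.
\end{lemma}

\begin{proof}
Since $\vartheta$ is unitary, the matrix coefficients of $\theta$ are dominated by the spherical function of $\Ind_B^G(\delta^{-1/4})$. They are therefore $O(\delta(t)^{1/4}\|t\|^\epsilon)$ on $T^+$.

The same bound holds for $Q_a$ on $T^+$. Over $k_\infty$ this is \cite[15.2.2, 15.2.3]{Wal}. Over $F$, let $K'$ be a small principal congruence subgroup. For $t\in T^+$ the vector $\theta(t)a$ is fixed by the lower triangular part of $K'$, while $\ell_\theta$ is fixed by $K'\cap N$. So $Q_a(t)$ is unchanged if $\ell_\theta$ is replaced by its average over $K'$, and it is then a matrix coefficient. All this applies to $Q_b$ as well.

On each simple root subgroup of $G_r$, either $\psi_r$ or $\psi_{r-1}$ is non-trivial. Over $F$ it follows that $Q_aQ_b$ is supported in a translate of $T^+$, and we are done. Over $k_\infty$ write $t=t^+t'$ with $t^+\in T^+$ and $|\alpha(t')|=\max(1,|\alpha(t)|)$. By moderate growth the bounds on $T^+$ extend to $t$ at the cost of a fixed power of $\|t'\|$. Differentiating $a$ or $b$ along the simple root subgroups then gains any power of $\|t'\|^{-1}$.
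\end{proof}

As $\delta_r=\delta_{r-1}|\det|$ on $T_{r-1}$, we obtain, for $g$ in a compact set,
\begin{equation}\label{psibound}
|\Psi_{y_s}(tg)|\ll\delta(t)^{1/2}|\det t|^{1/4+\re s/2}\|t\|^\epsilon\prod_\alpha(1+|\alpha(t)|)^{-m}.
\end{equation}
Here $\det t=\prod_{i=1}^{r-1}\alpha_i(t)^i$, with $\alpha_i(t)=t_i/t_{i+1}$ and $t_r=1$. The Iwasawa decomposition and Proposition \ref{whitbound} now give the following.

\begin{proposition}\label{convprop}
Let $\lambda_0$ be unitary and let $s_0>-1/2$. The integrals $J(s,W_\lambda,y)$ and $J(s,\wt W_\lambda,y)$ converge absolutely, and are holomorphic in $(s,\lambda)$, for $\re s>s_0$ and $\lambda$ near $\lambda_0$. In particular, if $\pi$ is tempered, then $J(s,W,y)$ is holomorphic for $\re s>-1/2$ and $\wt J(s,W,y)$ is meromorphic for $\re s<1/2$.
\end{proposition}

\begin{proposition}\label{nonvanprop}
Let $\pi$ be tempered with central character in $\Omega$.
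\begin{enumerate}
\item Over $F$, the form $J$ on $\cW(\pi)\times Y(s)$ is non-zero whenever $\re s>-1/2$.
\item Over $F$ or $k_\infty$, given $W\ne0$ there is a $K$-finite $y$ such that neither $J(s,W,y)$ nor $\wt J(s,W,y)$ vanishes identically.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $J$ vanishes on $\cW(\pi)\times Y(s)$. Shrinking the support of $f$ towards $Z^0P$, we find that
\[
\int_{N_{r-1}\backslash G_{r-1}}W(h)Q_a(h)Q_b(h)|\det h|^{(s-1)/2}\,dh=0
\]
for all $W$, $a$ and $b$. Over $F$ this is impossible, as the Kirillov model contains all smooth functions of compact support modulo $N_{r-1}$. Over $k_\infty$ it is impossible for $s=1$. Indeed, $Q_aQ_b$ is square-integrable by Lemma \ref{estlemma}, and the Kirillov model is dense in $L^2(N_{r-1}\backslash G_{r-1},\psi^{-1})$ by \cite[\S3]{JS}.

Since $J$ is invariant and $\pi$ is irreducible, it follows that for each $W\ne0$ there is a $y$ with $J(s,W,y)\not\equiv0$. By continuity we can take $y$ to be $K$-finite. The same then holds for $\wt J$, because $M(s)$ is bijective on $K$-finite vectors for $s$ outside a countable set. It remains to choose $y$ outside two proper subspaces.
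\end{proof}

\subsection{The Parseval formula}
We return to the field $F$.

\begin{proposition}\label{isomprop}
There is a constant $c>0$ such that for all $a,a'\in\theta$ and $b,b'\in\tau$,
\[
\int_{N_{r-1}\backslash G_{r-1}}Q_a(h)Q_b(h)\overline{Q_{a'}(h)Q_{b'}(h)}\,dh=c\,\langle a,a'\rangle\langle b,b'\rangle.
\]
\end{proposition}

\begin{proof}
We first show that every $\wt P_r$-invariant sesquilinear form on $\theta$ is a multiple of the inner product. Let $\theta(U)$ be the kernel of $\theta\to\theta_U$. In the notation of \cite{BZ}, Theorem \ref{derivthm}(2) says that $\theta(U)$ is $\Phi^+\Psi^+$ of an irreducible representation. By \cite[Proposition 3.7]{BZ}, which holds for covers with the same proof (see \cite[\S4]{Kab01}), the invariant forms on $\theta(U)$ make up a space of dimension at most one.

It is thus enough to show that an invariant form which vanishes on $\theta(U)\times\theta(U)$ is zero. The space $\theta(U)$ is spanned by the vectors $\theta(n)a-a$ with $n\in U$ and $a\in\theta(U)$. By $U$-invariance, the form vanishes as soon as one argument lies in $\theta(U)$. So it comes from $\theta_U$. By Theorem \ref{derivthm}(1), the squares in the centre of $G_{r-1}$ act on $\theta_U$ by a non-unitary character, so the form is zero.

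We now argue by induction on $r$, the statement for $r=1$ being trivial. The integral converges absolutely by Lemma \ref{estlemma}. Write it as an integral over $h\in P_{r-1}\backslash G_{r-1}$ of an integral over $h_1\in N_{r-2}\backslash G_{r-2}$ with measure $|\det h_1|^{-1}dh_1$. We have
\[
Q_a(h_1h)=|\det h_1|^{1/2}Q_{j(\theta(h)a)}(h_1).
\]
Apply the inductive hypothesis to the pair $(\tau,\theta^\flat)$ and use the unitarity of $\tau$. Our integral becomes a positive multiple of
\[
\langle b,b'\rangle\int_{P_{r-1}\backslash G_{r-1}}\big\langle j(\theta(h)a),j(\theta(h)a')\big\rangle\,dh.
\]
The last integral is a non-zero, positive semi-definite, $\wt P_r$-invariant form on $\theta$. It is therefore a positive multiple of $\langle a,a'\rangle$.
\end{proof}

For $\omega\in\Omega$, let $e_\omega$ denote the projection of $Y(s)$, or of $\theta\otimes\theta'$, onto the $\omega$-eigenspace of $Z$.

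\begin{corollary}\label{parseval}
There is a constant $C_1>0$ such that for $\omega\in\Omega$, $\re s=0$ and $y,y'\in Y(s)$,
\[
\langle e_\omega y,y'\rangle=C_1\int_{\Temp_\omega}\sum_WJ(W,y)\overline{J(W,y')}\,d\mu_\omega(\pi).
\]
\end{corollary}

\begin{proof}
Integrating Proposition \ref{isomprop} over $Z^0P\backslash G$ gives $\int_{Z^0N\backslash G}\Psi_y\overline{\Psi_{y'}}=c\langle y,y'\rangle$. By \eqref{psibound} the functions $\Psi_y$ are Harish-Chandra Schwartz functions. The map $y\mapsto\Psi_y$ is $G$-equivariant, so we may apply Proposition \ref{whitplanch} to $\Psi_{e_\omega y}$ and $\Psi_{e_\omega y'}$.
\end{proof}

\section{The local functional equation by global methods}\label{secglobal}

This section is devoted to the following theorem.

\begin{theorem}\label{fethm}
For each $\omega\in\Omega$ there is a non-zero rational function $c_\omega(s)$ of $q^{-s/2}$ such that
\begin{equation}\label{feeqn}
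\wt J(s,W,y)=c_\omega(s)\gamma(1/2+s,\pi)J(s,W,y)\qquad(|\re s|<1/2)
\end{equation}
for all $\pi\in\Temp_\omega$, $W\in\cW(\pi)$ and $y\in Y(0)$. For $\omega,\omega'\in\Omega$, the ratio $c_\omega/c_{\omega'}$ is a constant of absolute value $1$.
\end{theorem}

We start with a globalisation result. Its proof is a weak containment argument of the kind used in \cite{BuLS} and \cite[\S16]{SV}. What matters for us is that $\sigma_u$ is chosen before $\pi_S$.

\begin{proposition}\label{globprop}
Let $\bom$ be a quadratic Hecke character of $k$, and let $S$ be a finite set of places containing $\infty$ and the places where $\bom$ ramifies. For almost all $u\notin S$ one can choose a supercuspidal representation $\sigma_u$ of $\GL_r(k_u)$ so that the following holds.

Let $\pi_S$ be an irreducible tempered representation of $\GL_r(k_S)$ with central character $\bom_S$, and let $\mathcal V$ be a neighbourhood of $\pi_S$ in the unitary dual. Then for almost all $u$ there is a cuspidal representation $\Pi$ with central character $\bom$, unramified outside $S\cup\{u\}$, such that $\Pi_S\in\mathcal V$ and $\Pi_u\cong\sigma_u$.
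\end{proposition}

\begin{proof}
When the residue cardinality $q_u$ is large, $\GL_r(\mathbb F_{q_u})$ has an irreducible cuspidal representation $\rho_u$ with trivial central character. Let $\chi_u$ be its character divided by its degree. Green's character formula \cite{Gre} gives
\begin{equation}\label{green}
|\chi_u(\gamma)|\le r/(q_u-1)\quad\text{for non-scalar }\gamma.
\end{equation}
Inflate $\rho_u$ to $K_u$ and extend it to $Z_uK_u$ by $\bom_u$. Let $\sigma_u$ be the compactly induced representation. Extended by zero, $\chi_u$ is a sum of matrix coefficients of $\sigma_u$.

Let $\phi_S$ be a smooth function on $\GL_r(k_S)$ which transforms by $\bom_S$ and has compact support modulo the centre. Put $\phi_u=(\dim\rho_u)\chi_u$. For the other places $v\notin S$, let $\phi_v$ be supported on $Z_vK_v$ and equal to $\bom_v(z)$ on $zK_v$. With $\phi$ the product of these functions, set
\[
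\varphi_u(g)=\sum_{\gamma\in\PGL_r(k)}\phi(\gamma g).
\]
This function is square-integrable modulo the centre, cuspidal, $\sigma_u$-isotypic at $u$, and spherical outside $S\cup\{u\}$.

Give the image of each $K_v$ in $\PGL_r(k_v)$ volume $1$. By unfolding and Schur orthogonality, for $g\in\GL_r(k_S)$ we have
\[
\big|\langle R(g)\varphi_u,\varphi_u\rangle-\langle R(g)\phi_S,\phi_S\rangle\big|\le\sum_{\gamma\ne1}|\chi_u(\gamma)|\int_{\PGL_r(k_S)}|\phi_S(\gamma hg)\phi_S(h)|\,dh,
\]
where $R$ is right translation and $\gamma$ runs over the $S$-integral points of $\PGL_r$. For $g$ in a compact set, only a finite set of $\gamma$ contributes, and this set is independent of $u$. Each such $\gamma$ is non-scalar modulo almost every $u$. By \eqref{green}, the right hand side tends to $0$ as $q_u\to\infty$, uniformly on compact sets.

Now let $\mathcal U$ be any infinite set of places $u$. We have shown that the regular representation of $\GL_r(k_S)$ with central character $\bom_S$ is weakly contained in the set of the $\Pi_S$, where $\Pi$ is cuspidal with central character $\bom$, is unramified outside $S\cup\{u\}$, and has $\Pi_u\cong\sigma_u$, for some $u\in\mathcal U$. Since $\pi_S$ is tempered, one of these $\Pi_S$ lies in $\mathcal V$. So the set of $u$ for which the conclusion fails is finite.
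\end{proof}

We now place our local data in a global setting. Choose a totally complex field $k$ and a place $v_0$ with $k_{v_0}=F$. Replacing $\psi$ by $\psi(a\,\cdot)$, where $a$ is the square of a unit, amounts to a left translation by ${\rm diag}(a^{r-1},\dots,a,1)$ in all the integrals, and does not affect \eqref{feeqn}. So we may assume that $\psi$ is the component at $v_0$ of a global character.

Choose $\bth,\bth',\bta,\bom$ as in Section \ref{subglobal}, with components $\theta,\theta',\tau,\omega$ at $v_0$. Let $S$ be a finite set containing $\infty$, the places above $2p$, and the places where any of these data ramify. Put $S_1=S\setminus\{\infty,v_0\}$.

Let $\Pi$ be cuspidal with central character $\bom$ and unramified outside a finite set $S'\supset S$. Suppose that its components in $S'$ are close enough to tempered ones for Proposition \ref{convprop} to apply with $s_0=-1/4$. By \eqref{unram}, the first formula of Proposition \ref{globalprop} continues meromorphically to $\re s>-1/4$, and the second to $\re s<1/4$. We equate them on the common strip and divide by the functional equation of Theorem \ref{shahidithm}. This gives
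\begin{equation}\label{product}
\prod_{v\in S'}\wt J(s,W_v,y_v)=d_{S'}(s)\prod_{v\in S'}\gamma(1/2+s,\Pi_v)J(s,W_v,y_v)
\end{equation}
for $|\re s|<1/4$. Here $d_{S'}$ is a non-zero meromorphic function, made up of partial zeta functions and the scalar by which $M(s)$ acts on the spherical vector outside $S'$. It does not depend on $\Pi$, and for even $r$ it does not depend on $\bom$.

\begin{proposition}\label{unitaryprop}
There is a non-zero rational function $c_\omega$ of $q^{-s/2}$ such that \eqref{feeqn} holds for every $\pi\in\Temp_\omega$ which is induced from a unitary supercuspidal representation of a Levi subgroup.
\end{proposition}

\begin{proof}
For $v\in S_1$ fix a supercuspidal representation $\pi_v$ with central character $\bom_v$. Let $\pi_\infty$ be induced from the trivial character of the Borel subgroup. By Proposition \ref{nonvanprop} we can fix data $(W_v,y_v)$ for each of these representations, and for each $\sigma_u$, so that $J$ and $\wt J$ are not identically zero. At $\infty$ we take $W_\infty$ to be the spherical function. For $v\in S_1\cup\{\infty,u\}$, let $c_v(s)$ be the quotient $\wt J/(\gamma J)$ formed with these data, where $\gamma$ is evaluated at $1/2+s$. Put
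\begin{equation}\label{Du}
D_u(s)=d_{S\cup\{u\}}(s)\prod_{v\in S_1\cup\{u\}}c_v(s)^{-1}.
\end{equation}
None of this depends on $\pi$.

Write $\pi=\pi_{\lambda_0}$, with $\sigma$ supercuspidal and $\lambda_0$ unitary. Apply Proposition \ref{globprop} to $\pi_S=\pi_\infty\otimes\pi\otimes\bigotimes_{v\in S_1}\pi_v$ and a shrinking sequence of neighbourhoods. We obtain, for almost \emph{every} $u$, a cuspidal representation $\Pi^u$ with component $\sigma_u$ at $u$, in such a way that $\Pi^u_S\to\pi_S$ as $q_u\to\infty$.

The cuspidal support \cite{Tad} and the infinitesimal character \cite{BD} are continuous on the unitary dual. Hence the following hold when $q_u$ is large.
\begin{itemize}
\item For $v\in S_1$ we have $\Pi^u_v\cong\pi_v$.
\item We have $\Pi^u_{v_0}\cong\pi_{\lambda(u)}$ with $\lambda(u)\to\lambda_0$, since $\pi_\lambda$ is irreducible near $\lambda_0$.
\item At a complex place the generic representation $\Pi^u$ is induced from characters $z^{a_i}\bar z^{b_i}$ with $a_i-b_i\in\mathbb Z$, and $a_i,b_i\to0$. So $\Pi^u_\infty$ is spherical, and its parameter tends to that of $\pi_\infty$.
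\end{itemize}
Extend $W$ and $W_\infty$ to standard families, and let $W^u_\infty$ be the member of the second family which belongs to $\Pi^u_\infty$. Then \eqref{product} reads
\begin{multline}\label{approx}
\wt J(s,W_{\lambda(u)},y)\,\frac{\wt J(s,W^u_\infty,y_\infty)}{\gamma(1/2+s,\Pi^u_\infty)J(s,W^u_\infty,y_\infty)}\\
=D_u(s)\,\gamma(1/2+s,\pi_{\lambda(u)})J(s,W_{\lambda(u)},y).
\end{multline}
Let $s\in i\R$ lie outside a suitable countable set. By Proposition \ref{convprop}, the fraction on the left tends to $c_\infty(s)$, which is finite and non-zero.

First take $\pi$ to be one fixed supercuspidal representation, with $(W,y)$ as in Proposition \ref{nonvanprop}. Define $c_\omega=\wt J/(\gamma J)$ using these data. It is rational in $q^{-s/2}$, because $W$ has compact support modulo $ZN$. Equation \eqref{approx} shows that
\begin{equation}\label{Dlimit}
\lim_{q_u\to\infty}D_u(s)=c_\omega(s)c_\infty(s).
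\end{equation}
Now let $\pi$, $W$ and $y$ be arbitrary. The functions $D_u$ have not changed. Passing to the limit in \eqref{approx} and cancelling $c_\infty(s)$, we obtain \eqref{feeqn} for all but countably many $s\in i\R$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fethm}]
Let $\pi\in\Temp_\omega$. It embeds in some $\pi_{\lambda_1}$, where $\sigma$ is unitary supercuspidal and $\lambda_1\in\Lambda$. As $\pi$ is generic, Jacquet's functional does not vanish on it. So every $W\in\cW(\pi)$ is the value at $\lambda_1$ of a standard family $W_\lambda$.

Put $X=q^{-s/2}$. The support of $W_\lambda$ meets each level set of $H$ in a set which is compact modulo $Z^0N$, uniformly in $\lambda$. Hence $J(s,W_\lambda,y)$ is a formal Laurent series in $X$ with coefficients in the ring $\C[\Lambda]$ of regular functions. In the same way, once the denominator of $M(s)$ is cleared, $\wt J(s,W_\lambda,y)$ is such a series in $X^{-1}$.

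The factor $\gamma(1/2+s,\pi_\lambda)$ is a product of shifted symmetric square and Rankin-Selberg $\gamma$-factors of the components of $\sigma$. It is thus a quotient of two elements of $\C[\Lambda][X^{\pm1}]$, neither of which specialises to zero at any $\lambda$.

Clear all the denominators in \eqref{feeqn}. For unitary $\lambda$ both sides converge absolutely on $|X|=1$, and they agree by Proposition \ref{unitaryprop}. So their coefficients agree for unitary $\lambda$, and by Zariski density they agree for all $\lambda$. At $\lambda_1$ both series converge on $|X|=1$, since $\pi$ is tempered. This proves \eqref{feeqn}.

It remains to compare $c_\omega$ with $c_1$ when $r$ is even. By weak approximation we can take $\bom$ to be trivial at the places above $p$ other than $v_0$. We carry out the proof of Proposition \ref{unitaryprop} for $\bom$ and for the trivial character, with the same set $S$ and the same data at $\infty$.

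Equation \eqref{feeqn} is now known at every finite place, so in \eqref{Du} the function $c_v$ is $c_{\bom_v}$ for the field $k_v$. Let $R_v$ be its ratio to the function $c_1$ for that field. By \eqref{unram} we have $R_u=1$. Dividing the two instances of \eqref{Dlimit} gives
\[
R_{v_0}(s)=\prod_{v\in S_1,\ v\nmid p}R_v(s)^{-1}.
\]
The functions $l^{-s/2}$, for $l$ prime, are algebraically independent. Hence $R_{v_0}$ is constant. Finally, apply \eqref{feeqn} twice and use \eqref{gammainv} and Lemma \ref{intlemma}. This shows that $c_\omega(s)c_\omega(-s)$ is independent of $\omega$ up to sign. Therefore $|R_{v_0}|=1$.
\end{proof}

\section{The Plancherel formula}\label{secproof}

Put $V=\theta\otimes\theta'$ and $A=A_\theta\otimes A_{\theta'}$. We write ${\rm pr}$ also for the surjection $Y(1/2)\to V$. Note that $e_\omega V\ne0$ for every $\omega\in\Omega$. This is clear for odd $r$. For even $r$, the commutator formula shows that the set of characters of $\wt Z$ occurring in $\theta$ is stable under all quadratic twists.

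\begin{proof}[Proof of Theorem \ref{planchthm}]
Fix $\omega\in\Omega$. For $y,y'\in Y(0)$, $\re s>-1/2$ and $\pi\in\Temp_\omega$, set
\[
\Phi_s(\pi)=\sum_WJ(s,\wt W,y)\overline{J(\bar s,W,y')}.
\]
Only vectors fixed by a certain open subgroup contribute, so $\Phi_s$ is supported on a finite union of compact families which is independent of $s$. On each family we can compute $\Phi_s$ using a basis of standard families and the inverse of its Gram matrix. By Proposition \ref{whitbound} the Gram matrix is real analytic in $\lambda$. By Proposition \ref{convprop}, $s\mapsto\Phi_s$ is then a holomorphic map into the Fr\'echet space of smooth functions on this finite union.

Let $\re s=0$. Apply Corollary \ref{parseval} to the vectors $(A_\theta\otimes M(s))y_s$ and $y'_{\bar s}$ of $Y(-s)$. Transform the first integral in each term by \eqref{feeqn}, applied to $\wt W\in\cW(\pi^\vee)$, and by \eqref{gammainv}. We get
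\begin{equation}\label{strip}
\big\langle e_\omega(A_\theta\otimes M(s))y_s,\,y'_{\bar s}\big\rangle=\pm C_1c_\omega(s)\int_{\Temp_\omega}\frac{\Phi_s(\pi)}{\gamma(1/2-s,\pi)}\,d\mu_\omega(\pi),
\end{equation}
where the sign depends only on $\omega$. Both sides are meromorphic for $|\re s|<1/2$, so the identity holds in this strip.

We put $s=1/2-t$ and let $t\to0^+$. From now on we write $y$ and $y'$ for the vectors $y_{1/2}$ and $y'_{1/2}$ of $Y(1/2)$. By Lemma \ref{intlemma}, the left side of \eqref{strip} tends to a fixed non-zero multiple of
\[
\mathcal B_1(y,y')=\langle e_\omega A\,{\rm pr}(y),{\rm pr}(y')\rangle.
\]
This form is not identically zero. By Theorem \ref{limitthm} and the Banach-Steinhaus theorem, $t$ times the integral on the right tends to $C_0$ times
\[
\mathcal B_2(y,y')=\int_{\cO_\omega}\Phi_{1/2}(\pi)\varepsilon(\pi)\,d\nu(\pi).
\]

Let $\pi\in\cO_\omega$. It is unitary and self-dual, so we may realise it on $\overline{\cW(\pi)}$. Define a $G$-map
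\[
\mathcal T_\pi:Y(1/2)\to\pi,\qquad\mathcal T_\pi y=\sum_WJ(W,y)\overline W.
\]
It is surjective by Proposition \ref{nonvanprop}. Let $E_\pi$ be the operator on $\overline{\cW(\pi)}$ induced by the inverse of $W\mapsto\wt W$. It is unitary, $E_\pi^2=\pm1$, and $E_\pi\pi(g)=\pi({}^tg^{-1})E_\pi$. With this notation,
\[
\Phi_{1/2}(\pi)=\langle E_\pi\mathcal T_\pi y,\mathcal T_\pi y'\rangle.
\]

We separate the representations $\pi$ by means of the Bernstein centre $\mathfrak Z$ of $G$. The functions $\pi\mapsto z(\pi)$, $z\in\mathfrak Z$, form a unital algebra on $\Temp_\omega$ which is stable under complex conjugation. They separate points, since a generic representation of $G$ is determined by its cuspidal support. They are therefore dense in the continuous functions on any compact subset.

Replacing $y'$ by $zy'$ multiplies the integrand of $\mathcal B_2$ by $\overline{z(\pi)}$. The function $\Phi_{1/2}$ is continuous, $\nu$ has full support, and $E_\pi\mathcal T_\pi$ is surjective. We conclude that
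\begin{equation}\label{separate}
\mathcal B_2(y,zy')=0\ \text{ for all }y\text{ and }z\quad\Longrightarrow\quad\mathcal T_\pi y'=0\ \text{ for all }\pi\in\cO_\omega.
\end{equation}
In particular, $\mathcal B_2$ is not identically zero.

Evaluate \eqref{strip} at a pair $(y,y')$ where neither $\mathcal B_1$ nor $\mathcal B_2$ vanishes. We find that $c_\omega(1/2-t)/t$ has a finite non-zero limit. Consequently
\begin{equation}\label{edge}
\mathcal B_1=\kappa_\omega\mathcal B_2
\end{equation}
for some $\kappa_\omega\in\C^\times$. By the last assertion of Theorem \ref{fethm}, $\kappa=|\kappa_\omega|$ does not depend on $\omega$.

If ${\rm pr}(y')=0$, then ${\rm pr}(zy')=0$ for all $z\in\mathfrak Z$. By \eqref{edge} and \eqref{separate}, $\mathcal T_\pi y'=0$ for every $\pi\in\cO_\omega$. This proves the first assertion of the theorem. We now regard $\mathcal T_\pi$ as a map $V\to\pi$, and we introduce the surjective $G$-map
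\[
\mathcal S_\pi=\kappa_\omega\varepsilon(\pi)E_\pi\mathcal T_\pi A^{-1}:V\to\pi.
\]
Then \eqref{edge} becomes
\begin{equation}\label{ST}
\langle e_\omega x,x'\rangle=\int_{\cO_\omega}\langle\mathcal S_\pi x,\mathcal T_\pi x'\rangle\,d\nu(\pi)\qquad(x,x'\in V).
\end{equation}

Taking both vectors equal to $zx$, we see that $\int|z(\pi)|^2\langle\mathcal S_\pi x,\mathcal T_\pi x\rangle\,d\nu(\pi)\ge0$ for all $z\in\mathfrak Z$. Hence $\langle\mathcal S_\pi x,\mathcal T_\pi x\rangle\ge0$ almost everywhere. As $V$ has countable dimension, the exceptional null set can be chosen independently of $x$.

Outside this set the form $\langle\mathcal S_\pi x,\mathcal T_\pi x'\rangle$ is Hermitian. Its left and right radicals, which are $\ker\mathcal S_\pi$ and $\ker\mathcal T_\pi$, are therefore equal. By Schur's lemma, $\mathcal S_\pi=b(\pi)\mathcal T_\pi$ with $b(\pi)>0$. In other words, $\kappa_\omega\varepsilon(\pi)E_\pi\mathcal T_\pi=b(\pi)\mathcal T_\pi A$. Using this relation twice gives
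\[
\kappa_\omega^2\varepsilon(\pi)^2E_\pi^2\mathcal T_\pi=b(\pi)^2\mathcal T_\pi A^2.
\]
Both $E_\pi^2$ and $A^2$ are scalars of absolute value $1$. So $b(\pi)=\kappa$. Summing \eqref{ST} over $\omega\in\Omega$ yields \eqref{plancheqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{planchthm}, the map $x\mapsto(\kappa^{1/2}\mathcal T_\pi x)_\pi$ extends to a $G$-equivariant isometry of $\theta\,\widehat\otimes\,\theta'$ into $\int_\cO^\oplus\pi\,d\nu(\pi)$. The group $G$ is of type I and the representations $\pi$ are pairwise inequivalent. So the projection onto the image is multiplication by the characteristic function of a measurable subset of $\cO$. The space $V$ has countable dimension and every $\mathcal T_\pi$ is non-zero, so the complement of this subset is null. The isometry is therefore onto. The irreducible closed subrepresentations correspond to the atoms of $\nu$, which were described in Section \ref{secgamma}.
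\end{proof}

We close with an evaluation of the integral of three matrix coefficients.

\begin{corollary}\label{triplecor}
There is a constant $\kappa'>0$ with the following property. Let $\pi$ be square-integrable with central character in $\Omega$, let $W,W'\in\cW(\pi)$, and let $x,x'\in\theta\otimes\theta'$. Then
\[
\int_{Z^0\backslash G}\langle(\theta\otimes\theta')(g)x,x'\rangle\langle\pi(g)W,W'\rangle\,dg
\]
vanishes if $\pi\notin\cO$, and for $\pi\in\cO$ it equals
\[
\kappa'\,\big|{\rm Res}_{s=0}\,\gamma(s,\pi,\Sym^2,\psi)^{-1}\big|\;\beta_\pi(W,x)\overline{\beta_\pi(W',x')}.
\]
\end{corollary}

\begin{proof}
The matrix coefficients of $\theta\otimes\theta'$ are $O(\delta(t)^{1/2}\|t\|^\epsilon)$ on $T^+$, so the integral converges absolutely. By \eqref{plancheqn} and Schur orthogonality it vanishes for $\pi\notin\cO$. For $\pi\in\cO$ it is a fixed multiple of $\nu(\{\pi\})d(\pi)^{-1}\beta_\pi(W,x)\overline{\beta_\pi(W',x')}$, where $d(\pi)$ is the formal degree. We have $\nu(\{\pi\})=|\gamma(0,\pi,\wedge^2,\psi)|/2$. By \cite[Theorem 3.1]{HII}, $d(\pi)$ is a fixed multiple of $|\lim_{s\to0}s^{-1}\gamma(s,\pi\times\pi^\vee,\psi)|$. Since $\pi$ is self-dual, this last $\gamma$-factor is the product of the symmetric square and exterior square factors.
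\end{proof}

\begin{remark}
We have not treated $F=\R$. The argument would need real analogues of Theorem \ref{limitthm}, Proposition \ref{isomprop} and Theorem \ref{fethm}.
\end{remark}

\end{document}
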